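\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The classification of rational Heun operators]{The classification of rational Heun operators and the Ruijsenaars--van Diejen Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all second-order difference operators that add one pole to the rational functions with prescribed poles. No form is assumed for the grid, the poles or the coefficients. The grid is shown to be elliptic or of one of six degenerate types. Up to a gauge transformation, the operator is the elliptic one-particle Ruijsenaars--van Diejen Hamiltonian or a limit of it. For distinct poles, five strict raising conditions force this conclusion and four do not. In $N$ variables on an elliptic grid, the raising operators form a space of dimension $2N^2+6N+1$, spanned by the identity and gauge transforms of the $BC_N$ Hamiltonians. One vanishing condition singles out these Hamiltonians, with all nine couplings free.
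\end{abstract}

\maketitle

\section{Introduction}

Difference analogues of the Heun operator can be found by choosing a grid and asking which second-order operators raise the degree of every polynomial by one. This has produced the Heun operators of Hahn \cite{VZ}, big $q$-Jacobi \cite{BVZ}, Askey--Wilson \cite{BTVZ}, Racah and Bannai--Ito \cite{BCTVZ} types. Some of them appear among the four degenerations $A^{(1)},\dots,A^{(4)}$ that Takemura \cite{Tak} obtained from the elliptic Ruijsenaars--van Diejen (RvD) Hamiltonian \cite{vD,Rui}.

Tsujimoto, Vinet and Zhedanov \cite{TVZ} replaced polynomials by rational functions with prescribed poles. They constructed the $q$-difference operators that add one pole when both the variable and the poles run over Askey--Wilson grids. They later proved that these operators, as well as those attached to two series of poles, are gauge equivalent to $A^{(1)}$ \cite{TVZ2}, and that $q$-linear grids lead to $A^{(2)}$ \cite{TVZ3}. In these works the grid and the poles are chosen in advance, there is one variable, and only degenerate Hamiltonians are reached. Whether the Hamiltonians with $N\ge2$ particles can be defined by raising conditions is posed as an open question in \cite{TVZ2}.

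Here the grid, the poles and the coefficients are all unknown. Poles may be repeated, so that polynomials are included. We find that the raising property forces the grid to be generated by a symmetric biquadratic curve. After a rational gauge transformation, which is not needed when the operator really adds a pole at each step, the poles are generated by the same curve. The operators then form a space of dimension nine (Theorem~\ref{T1}), and each is an RvD Hamiltonian or a limit of such (Corollary~\ref{C1}). We also find the exact number of raising conditions that is needed (Theorem~\ref{T2}).

On elliptic grids we solve the problem for any number of variables and any number of series of poles (Theorem~\ref{T3}). This answers the question just quoted: every $BC_N$ Hamiltonian is, after a gauge transformation, a raising operator, and every raising operator is a linear combination of these and the identity. No new operators appear if the number of poles after $n$ steps is only required to be $o(n^2)$, and this growth condition is sharp.

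Several earlier results are close to these. Vinet and Zhedanov \cite{VZB} treated the grid as an unknown for operators with polynomial eigenfunctions. Spiridonov and Zhedanov \cite{SZ} derived elliptic grids from a lowering property of a first-order divided difference operator on rational functions; see also \cite{Mag}. Rains and Ruijsenaars \cite{RR} described the difference operators of the Sklyanin algebra by their poles and residues, and showed that the quadratic ones are of van Diejen type. Rains \cite{Rains} placed the $BC_N$ Hamiltonian in an algebra defined by residue and vanishing conditions. The residue conditions of Section~\ref{S6} are of this known kind. What is added here is that they follow from a raising property.

The paper is organized as follows. The problem is stated and the grid is determined in Section~\ref{S2}. The operators are constructed in Section~\ref{S3}, and the classification is completed in Section~\ref{S4}. Section~\ref{S5} counts the necessary conditions. Section~\ref{S6} treats the RvD Hamiltonians. In Section~\ref{S7} the elliptic Heun operator is expressed through the classical ones, and Section~\ref{S8} mentions what remains open.

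\section{Rational Heun operators on an arbitrary grid}\label{S2}

Let $x_1,x_2,\dots$ be points of the Riemann sphere, not necessarily distinct. Let $V_n$ be the $(n+1)$-dimensional space of rational functions whose poles, counted with multiplicity, are among $x_1,\dots,x_n$. If all $x_n=\infty$, this is the space $\cP_n$ of polynomials of degree at most $n$. The functions of type $[n/(n+1)]$ in \cite{TVZ} form the space $(x-x_0)^{-1}V_n$, so their extra pole $x_0$ is removed by a conjugation.

A \emph{grid} is a sequence $u_0,u_1,\dots$ of distinct points, none of which is a pole. Consider
\begin{equation}\label{W}
(Wf)(s)=A_1(s)f(u_{s+1})+A_2(s)f(u_{s-1})+A_0(s)f(u_s),\qquad s\ge1,
\end{equation}
where the $A_i(s)$ are complex numbers with $A_1(s)A_2(s)\neq0$. The $n$-th raising condition is
\begin{equation}\tag{$R_n$}
WV_n\subset V_{n+1}.
\end{equation}
It means that for each $f\in V_n$ there is $\tilde f\in V_{n+1}$ with $(Wf)(s)=\tilde f(u_s)$ for all $s\ge1$. We say that it holds \emph{strictly} if moreover $WV_n\not\subset V_n$. Our problem is this:

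\smallskip
\emph{Find all grids, all sequences of poles and all operators \eqref{W} such that $(R_n)$ holds for every $n\ge0$.}
\smallskip

Such a $W$ is a \emph{rational Heun operator}. It is \emph{strict} if every $(R_n)$ holds strictly. The problem is invariant under M\"obius transformations. Unless a particular coordinate is named, we therefore take the countably many points under discussion to be finite, and write
\[
\ell_n(x)=x-x_n,\qquad \omega_n=\ell_1\cdots\ell_n,\qquad V_n=\cP_n/\omega_n .
\]

Let $F(x,y)=F(y,x)$ define a curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$, and put
\[
G(x,y)=(x-y)F(x,y)=\sum_{j=0}^3G_j(x)y^j .
\]
We call $F$ \emph{admissible} if $G$ has no repeated factor and the curve contains no horizontal or vertical line. The two roots $y_+,y_-$ of $F(x,\cdot)$ are the \emph{neighbours} of $x$. A \emph{trajectory} is a sequence $\xi=(\xi_n)$ in which $\xi_{n-1}$ and $\xi_{n+1}$ are the two neighbours of $\xi_n$, counted with multiplicity. Any pair of neighbouring points extends to a unique trajectory indexed by $\Z$.

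An \emph{operator on $F$} is a map of $\C(x)$ to itself of the form
\begin{equation}\label{WF}
(Wf)(x)=A(x,y_+)f(y_+)+A(x,y_-)f(y_-)+A_0(x)f(x),
\end{equation}
with $A\in\C(x)[y]/(F)$ and $A_0\in\C(x)$. We often write $y$ for the argument of the function on which $W$ acts. Since $G(x,\cdot)$ vanishes at $x,y_+,y_-$, we have
\begin{equation}\label{ann}
\sum_{j=0}^3G_j(x)\,W(y^jf)(x)=0\qquad\text{for every rational }f .
\end{equation}
For a rational function $h\ne0$, the three rational functions $w_j=W(y^jh)$, $j=0,1,2$, can be prescribed freely and determine $W$. Indeed, Lagrange interpolation gives
\begin{equation}\label{lag}
A(x,y_+)=\frac{w_2-(x+y_-)w_1+xy_-w_0}{h(y_+)(y_+-x)(y_+-y_-)},\qquad
A_0=\frac{w_2-(y_++y_-)w_1+y_+y_-w_0}{h(x)(x-y_+)(x-y_-)} .
\end{equation}

\begin{pr}\label{P1}
If \eqref{W} satisfies $(R_4)$, the grid is a trajectory of an admissible $F$. Moreover, \eqref{W} is the restriction to the grid of an operator on $F$ whose coefficient $A$ vanishes identically on no component of the curve.
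\end{pr}

\begin{proof}
For $0\le j\le3$, consider the rational functions $M_j(x)=W(y^{j+1}/\omega_4)-xW(y^j/\omega_4)$. By \eqref{W},
\[
M_j(u_s)=\beta_+u_{s+1}^j+\beta_-u_{s-1}^j,
\]
where $\beta_\pm$ are nonzero and independent of $j$. Hence
\[
\Phi(x,y)=\det\begin{pmatrix}M_0&M_1&M_2\\ M_1&M_2&M_3\\ 1&y&y^2\end{pmatrix}
\]
satisfies $\Phi(u_s,y)=\beta_+\beta_-(u_{s+1}-u_{s-1})^2(y-u_{s+1})(y-u_{s-1})$. Write $\Phi=c(x)F(x,y)$, where $c$ is rational and $F$ is a polynomial with no factor depending on $x$ alone. Then $F(u_s,y)$ is a nonzero multiple of $(y-u_{s+1})(y-u_{s-1})$ for all $s\ge1$.

For $s\geq2$ the polynomial $F(y,u_s)$ also vanishes at $y=u_{s\pm1}$. The remainder of $F(y,x)$ on division by $F(x,y)$ in $\C(x)[y]$ thus vanishes for infinitely many $x$, and is zero. By Gauss's lemma $F(x,y)$ divides $F(y,x)$ in $\C[x,y]$, so $F(y,x)=\pm F(x,y)$. The sign is $+$ because $F(u_s,u_s)\ne0$. Thus $F$ is symmetric of bidegree $(2,2)$ and has no factor in one variable. It is admissible because $G(u_s,\cdot)$ has three distinct roots.

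Define an operator on $F$ by \eqref{lag} with $h=1/\omega_4$ and the given $W(y^jh)$. At $x=u_s$ its coefficients are the $A_i(s)$, since both solve the same Vandermonde system. Each component of the curve passes through one of the points $(u_s,u_{s\pm1})$, where $A\ne0$.
\end{proof}

The curves that occur are described by the classical parametrization of biquadratics (compare \cite{SZ,Mag}). Suppose that $F$ is irreducible. Its normalization has genus $1$ or $0$ and carries two involutions, $\iota:(x,y_+)\mapsto(x,y_-)$ and $\sigma:(x,y)\mapsto(y,x)$. With $\tau=\iota\sigma$, the neighbours of $x(P)$ are $x(\tau^{\pm1}P)$, and $\iota\tau\iota=\tau^{-1}$. The order of $\tau$ is infinite because the grid is infinite. In a suitable coordinate, therefore, $(\tau z,\iota z)$ is $(qz,1/z)$ or $(z+1,-z)$, where $z\in\C^*/p^{\Z}$ in genus $1$.

If $F$ is reducible, it consists of the graphs of two M\"obius maps that generate an infinite group. By symmetry they are either inverse to each other or both involutions. Up to a M\"obius transformation we obtain seven types.
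\begin{center}
\begin{tabular}{clll}
 & type & point & neighbours\\ \hline
1 & elliptic & $x(z)=x(pz)=x(1/z)$, of order two & $x(qz),\ x(z/q)$\\
2 & Askey--Wilson & $x(z)=z+1/z$ & $x(qz),\ x(z/q)$\\
3 & quadratic & $z^2$ & $(z+1)^2,\ (z-1)^2$\\
4 & linear & $x$ & $x+1,\ x-1$\\
5 & Bannai--Ito & $x$ & $-x,\ 1-x$\\
6 & $q$-linear & $x$ & $qx,\ x/q$\\
7 & $q$-Bannai--Ito & $x$ & $1/x,\ q/x$
\end{tabular}
\end{center}
Here $q$ has infinite order, in $\C^*/p^\Z$ for type 1 and in $\C^*$ otherwise. A nonempty finite set that contains the neighbours of all its points is a single point, or else is $\{0,\infty\}$ in type 6 or 7.

\section{Poles on a trajectory}\label{S3}

Let $\xi$ be a trajectory of an admissible $F$. We denote by $\cH(F,\xi)$ the space of operators on $F$ that satisfy every $(R_n)$ for the poles $x_n=\xi_n$.

\begin{pr}\label{P2}
An operator on $F$ that satisfies three consecutive conditions $(R_n)$ for the poles $\xi_n$ belongs to $\cH(F,\xi)$. This space has dimension $9$. If a grid is a trajectory of $F$, all members of $\cH(F,\xi)$ outside countably many hyperplanes are strict rational Heun operators on that grid.
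\end{pr}

\begin{proof}
Put $\rho_n=\omega_{n+1}W(1/\omega_n)$. Since $1/\omega_0,\dots,1/\omega_n$ span $V_n$, we have $W\in\cH(F,\xi)$ if and only if $\rho_n\in\cP_{n+1}$ for all $n$. We derive a recurrence for the $\rho_n$. As $\xi$ is a trajectory,
\begin{equation}\label{Gxi}
G(x,\xi_k)=-G(\xi_k,x)=c_k\,(\ell_{k-1}\ell_k\ell_{k+1})(x),\qquad c_k\ne0 .
\end{equation}
For $n\ge2$ expand
\[
G(x,y)=h_0(x)+h_1(x)\,\ell_{n+1}(y)+h_2(x)\,(\ell_{n+1}\ell_n)(y)+G_3(x)\,(\ell_{n+1}\ell_n\ell_{n-1})(y),
\]
with $h_j\in\cP_3$. Setting $y=\xi_{n+1}$ gives $h_0=c_{n+1}\ell_n\ell_{n+1}\ell_{n+2}$. Setting $x=\xi_n$ gives $h_2(\xi_n)=0$. Also $G_3(\xi_k)=-c_k\neq0$ for all $k$.

We claim that $\ell_n\ell_{n+1}$ divides $h_1$. If $\xi_n\ne\xi_{n+1}$, this follows from \eqref{Gxi} on setting $y=\xi_n$. If $\xi_n=\xi_{n+1}$, then $c_n=c_{n+1}$ and $\xi_{n-1}=\xi_{n+2}$. Setting $y=x$ gives
\[
h_1=-\ell_n\,(c_{n+1}\ell_{n+2}+h_2+G_3\ell_{n-1}),
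\]
and the bracket vanishes at $\xi_n$. This proves the claim. Now \eqref{ann} with $f=1/\omega_{n+1}$, multiplied by $\omega_{n-1}(x)$, reads
\begin{equation}\label{rec}
c_{n+1}\rho_{n+1}+\frac{h_1}{\ell_n\ell_{n+1}}\,\rho_n+\frac{h_2}{\ell_n}\,\rho_{n-1}+G_3\,\rho_{n-2}=0 .
\end{equation}
The four coefficients are polynomials of degrees at most $0,1,2,3$.

Assume $(R_k)$, $(R_{k+1})$ and $(R_{k+2})$. Then \eqref{rec} gives $\rho_n\in\cP_{n+1}$ for all $n\ge k$. For $n<k$ we have $W(1/\omega_n)\in V_{k+1}$, so $\rho_n=O(x^{n+1})$ at infinity and its finite poles are among the $\xi_j$. Since $G_3(\xi_j)\ne0$, descending induction in \eqref{rec} excludes these poles. Hence $W\in\cH(F,\xi)$.

By \eqref{lag} and the case $k=0$, the polynomials $\rho_0\in\cP_1$, $\rho_1\in\cP_2$, $\rho_2\in\cP_3$ are free and determine $W$. The dimension is $2+3+4=9$.

The values of $\rho_0,\rho_1,\rho_2$ at any one point are arbitrary. By \eqref{lag}, $A_1(s)$ and $A_2(s)$ are therefore nonzero linear forms on $\cH(F,\xi)$. So is $\rho_n(\xi_{n+1})$, because at $x=\xi_{n+1}$ every step of the recurrence \eqref{rec} is invertible. Finally, $(R_n)$ is strict exactly when $\rho_n(\xi_{n+1})\ne0$.
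\end{proof}

For $F=x^2+y^2-(q+q^{-1})xy+(q-q^{-1})^2$ and $\xi_n=\alpha q^n+\alpha^{-1}q^{-n}$ we recover \cite[Proposition~1]{TVZ}. Type 6 contains the operators of \cite{TVZ3}. The polynomial Heun operators correspond to the constant trajectory $\xi_n=\infty$ in types 2--6.

\section{Determination of the poles}\label{S4}

The poles are now arbitrary again. Call an index $m\ge2$ \emph{regular} if $x_{m-1}$ and $x_{m+1}$ are the two neighbours of $x_m$. We write $\tilde V_n$ and $\tilde\omega_n$ for the objects attached to a trajectory $\xi$.

\begin{lem}\label{L1}
Let $W$ be an operator on $F$.

\textup{(a)} If $m$ is regular and $(R_{m-2})$, $(R_{m-1})$, $(R_m)$ hold, there are a trajectory $\xi$ and a rational function $g$ with $gWg^{-1}\in\cH(F,\xi)$ and $gV_{m-2}=\tilde V_{m-2}$.

\textup{(b)} Let $(R_n)$ hold strictly for all $n<M$, where $M\le\infty$. If $gWg^{-1}\in\cH(F,\xi)$ and $gV_k=\tilde V_k$ for one $k<M$, then $g$ is constant and $x_n=\xi_n$ for all $n\le M$.
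\end{lem}

\begin{proof}
(a) Take the trajectory with $\xi_j=x_j$ for $j=m-1,m,m+1$, and $g=\omega_{m-2}/\tilde\omega_{m-2}$. Then $gV_n=\tilde V_n$ for $m-2\le n\le m+1$, and Proposition~\ref{P2} applies to $gWg^{-1}$.

(b) Strictness gives $V_{n+1}=V_n+WV_n$ and, for $n\geq1$, $V_{n-1}=\{f\in V_n: Wf\in V_n\}$. So $gV_n=\tilde V_n$ with $n<M$ implies $gV_{n+1}\subset\tilde V_{n+1}$ and $gV_{n-1}\supset\tilde V_{n-1}$. These are equalities by dimension. Hence $gV_n=\tilde V_n$ for all $n\le M$, and the case $n=0$ shows that $g$ is constant.
\end{proof}

\begin{thm}\label{T1}
Let $W$ be a rational Heun operator, with any grid and any poles. Then the grid is a trajectory of an admissible $F$ of one of the seven types, and $gWg^{-1}\in\cH(F,\xi)$ for some rational function $g$ and some trajectory $\xi$ of $F$. If $W$ is strict, one can take $g=1$ and $\xi_n=x_n$.

In particular, a grid and a sequence of poles admit a strict rational Heun operator if and only if they are trajectories of the same admissible curve.
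\end{thm}

\begin{proof}
By Proposition~\ref{P1}, $W$ is an operator on $F$. Choose the coordinate so that no chain of neighbours joins a pole to $\infty$. Put $K=A(x,y_+)(y_+-x)(y_+-y_-)$. This is a rational function on the normalization of the curve $F(x,y_+)=0$, and it has finitely many zeros. For $n\ge2$, condition $(R_n)$ and \eqref{lag} with $h=1/\omega_n$ show that $K\omega_{n+1}(x)/\omega_n(y_+)$ is a polynomial in $x$ and $y_-$. Thus
\[
\ord_P\omega_{n+1}(x)\ \ge\ \ord_P\omega_n(y_+)-\ord_PK
\]
at every point $P$ where $y_+$ is one of the poles. This has two consequences.
\begin{enumerate}
\item[(A)] There is a finite set $\Sigma$ such that, for $n\ge2$, the neighbours of any point of $\{x_1,\dots,x_n\}\setminus\Sigma$ lie in $\{x_1,\dots,x_{n+1}\}$.
\item[(B)] If a point occurs infinitely often among the poles, so do its neighbours.
\end{enumerate}
We enlarge $\Sigma$ so that it contains every $b$ for which $G(b,\cdot)$ has a multiple root. By Lemma~\ref{L1}, the assertions about $W$ follow whenever a regular index exists.

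\emph{Infinitely many distinct poles.} Choose $m\ge4$ such that $x_m$ differs from $x_1,\dots,x_{m-1}$, and neither $x_m$ nor its neighbours lie in $\Sigma$. The two neighbours are distinct and differ from $x_m$. By (A) they lie in $\{x_1,\dots,x_{m+1}\}$. Neither lies in $\{x_1,\dots,x_{m-2}\}$, since (A) would then put $x_m$ in $\{x_1,\dots,x_{m-1}\}$. So $m$ is regular.

\emph{Finitely many distinct poles.} By (B), the points that occur infinitely often form a finite set closed under taking neighbours. If this set is a single point, every large index is regular. Otherwise $F$ is of type 6 or 7, and in the coordinate of the table the set is $\{0,\infty\}$. Conjugating $W$ by a polynomial, we move the finitely many other poles to $\infty$. Then, for large $n$,
\[
V_n=L(a_n,b_n),\qquad L(a,b)=\operatorname{span}(x^{-a},\dots,x^{b}).
\]
At each step one of $a_n,b_n$ increases by one, and both tend to infinity. In particular $W$ preserves the Laurent polynomials.

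In type 6 we have $Wx^k=(A_0+q^kB_1+q^{-k}B_2)x^k$, so $A_0,B_1,B_2$ are Laurent polynomials. A power of $x$ that occurs in one of them occurs in the bracket for all but at most two values of $k$. A positive power would contradict $(R_n)$ for large $n$ with $b_{n+1}=b_n$, and a negative power is excluded in the same way. Hence the coefficients are constant. Then $W\in\cH(F,\xi)$ with $\xi_n=\infty$, and $W$ is not strict.

In type 7 we have $Wx^k=A_0x^k+(B_1+q^kB_2)x^{-k}$ with $B_1B_2\ne0$. Let $d_0\geq-\infty$ be the degree of $A_0$ at infinity, and $d$ the larger of the degrees of $B_1,B_2$. For large $a$ and $b$, the highest power in $WL(a,b)$ is $\max(b+d_0,a+d)$. Similarly the lowest is $-\max(a+d_0',b+d')$, with constants $d_0'\geq-\infty$ and $d'\in\Z$. It follows that $b_n-a_n$ is bounded. It also follows that, for large arguments, an inclusion $WL(a,b)\subset L(a',b')$ is preserved when the same integer is added to $a,b,a',b'$.

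The bounded sequence $b_n-a_n$ moves by $\pm1$. For some $j$ it therefore passes infinitely often from $j$ to $j+1$ and from $j+1$ to $j$. Take a large $k$ with $b_k-a_k=j$, and replace the poles after $x_k$ by $\infty,0,\infty,0,\dots$. By the preceding paragraph, $W$ satisfies $(R_n)$ for the new sequence for all $n\geq k$. Its index $k+2$ is regular, so Lemma~\ref{L1}(a) gives $g$ and $\xi$ with $gV_k=\tilde V_k$. As $V_k$ is unchanged, Lemma~\ref{L1}(b) applies to the original sequence if $W$ is strict.

The ``if'' part of the last assertion is contained in Proposition~\ref{P2}.
\end{proof}

Without strictness the poles need not form a trajectory. For example, $f(x)\mapsto f(qx)+f(x/q)$ satisfies every $(R_n)$ for any sequence of poles taken from $\{0,\infty\}$.

\section{The number of raising conditions}\label{S5}

\begin{thm}\label{T2}
Let $x_3,x_4,x_5$ be distinct, and let \eqref{W} satisfy $(R_0),\dots,(R_4)$ strictly. Then the grid is a trajectory of an admissible $F$, the points $x_1,\dots,x_5$ begin a trajectory $\xi$ of $F$, and $W\in\cH(F,\xi)$.

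On the other hand, there are operators with distinct poles that satisfy $(R_0),\dots,(R_3)$ strictly on a grid that is not a trajectory of any admissible curve.
\end{thm}

\begin{proof}
Proposition~\ref{P1} provides $F$. For $n=3,4$, consider the linear form
\[
P\mapsto\bigl(\omega_{n+1}W(P/\omega_n)\bigr)(x_{n+1})
\]
on $\cP_n$. It vanishes on $\ell_n\cP_{n-1}$ by $(R_{n-1})$, and it is nonzero by strictness. So it is a nonzero multiple of $P(x_n)$. By \eqref{ann} it vanishes on $G(x_{n+1},\cdot)$, whence $G(x_{n+1},x_n)=0$. Thus $x_3$ and $x_5$ are the two neighbours of $x_4$. Now apply Lemma~\ref{L1} with $m=4$ and $M=5$.

For the second part, fix distinct poles that admit a strict rational Heun operator $W^*$. Take as data two points $u_0,u_1$ and a linear map $U:V_3\to V_4$ with $UV_n\subset V_{n+1}$ for $n\leq3$. These are $2+14=16$ parameters. Define $u_{s+1}$ recursively by requiring that the linear form $f\mapsto(Uf)(u_s)$ vanish on
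\[
(y-u_{s-1})(y-u_s)(y-u_{s+1})/\omega_3(y).
\]
This is a linear equation for $u_{s+1}$, and it says that $U$ has the form \eqref{W} on $V_3$.

We need each of these equations to have a unique solution, the $u_s$ to form a grid, $A_1(s)A_2(s)\ne0$, and strictness. These are countably many Zariski open conditions, and all hold for the data of $W^*$. So they hold outside a countable union of hypersurfaces. If the grid is a trajectory of an admissible $F$, then $F(u_0,u_1)=0$, and by \eqref{ann} $U$ is determined by $F$ and its restriction to $V_2$. Such data lie in a constructible set of dimension at most $5+1+9=15$. Hence they do not exhaust the possibilities.
\end{proof}

\section{The Ruijsenaars--van Diejen Hamiltonians as Heun operators}\label{S6}

\subsection{The operators}
Let $0<|p|,|q|<1$, with $q$ of infinite order in $E=\C^*/p^\Z$. We write $a\equiv b$ for equality in $E$. Put $\theta(z)=(z;p)_\infty(p/z;p)_\infty$ and $\theta(az^\pm)=\theta(az)\theta(a/z)$, so that
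\[
\theta(pz)=\theta(1/z)=-z^{-1}\theta(z).
\]
A theta function of order $d\geq1$ is a holomorphic function on $\C^*$ with $f(pz)=cz^{-d}f(z)$. For given $c$ these functions form a space of dimension $d$, and each is a multiple of a product $\prod_{s=1}^d\theta(b_sz)$. Let $x(z)$ be as in type 1. Then $x(w)-x(z)$ is the product of $\theta(wz^\pm)$, a function of $w$ and a function of $z$.

Let $T_i$ be the shift $z_i\mapsto qz_i$. We consider all operators
\begin{equation}\label{WN}
W=A_0+\sum_{i=1}^N\bigl(A_i^+T_i+A_i^-T_i^{-1}\bigr)
\end{equation}
with coefficients meromorphic on $(\C^*)^N$. Throughout, $\zeta$ runs over the four numbers $\pm q^{-1/2}$, $\pm(p/q)^{1/2}$, and $e\in\{0,1\}$ is defined by $q\zeta^2=p^e$. For $t\not\equiv1,q$ and $\epsilon=\pm1$, put
\begin{gather}
A_i^\epsilon=\gamma(z_i^\epsilon)\,\frac{\prod_{s=1}^8\theta(b_sz_i^\epsilon)}{\theta(z_i^{2\epsilon})\,\theta(qz_i^{2\epsilon})}\prod_{j\ne i}\frac{\theta(tz_i^\epsilon z_j^\pm)}{\theta(z_i^\epsilon z_j^\pm)},\label{Ai}\\
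A_0=\sum_\zeta(-1)^e\lambda_\zeta\,\frac{\prod_{s=1}^8\theta(b_s\zeta)}{2\,\theta(t)\,\theta(t\zeta^2)}\prod_{j=1}^N\frac{\theta(t\zeta z_j^\pm)}{\theta(\zeta z_j^\pm)} .\label{A0}
\end{gather}
The \emph{RvD Hamiltonian} of type $BC_N$, in the multiplicative form of \cite{AN}, is the case
\[
\gamma=1,\qquad \lambda_\zeta=\kappa^e,\qquad \kappa^2=t^{2N-2}b_1\cdots b_8/(pq)^2 .
\]
Its couplings $t,b_1,\dots,b_8$ are free. For $N=1$, changing $t$ only adds a constant.

Now let $\alpha=(\alpha_1,\dots,\alpha_m)\in(\C^*)^m$ with $m\ge1$. We denote by $W(\alpha;t,b)$ the operator \eqref{WN}--\eqref{A0} with
\begin{equation}\label{gam}
\gamma(z)=\prod_{k=1}^m\frac{\theta(\alpha_k/z)}{\theta(q\alpha_kz)},\qquad
\lambda_\zeta=\prod_{k=1}^m\Bigl(-\frac{\alpha_k}{\zeta}\Bigr)^e,\qquad
t^{2N-2}\prod_{s=1}^8b_s=(pq)^2\prod_{k=1}^m\frac{q\alpha_k^2}{p}.
\end{equation}
The last relation says that the coefficients are elliptic in each variable. We shall use three facts:
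\begin{gather}
\theta(a/\zeta)=(-a/\zeta)^e\,\theta(qa\zeta),\label{f1}\\
\gamma(\zeta)=(-1)^{\#\{k\,:\,\alpha_k\equiv\zeta\}}\lambda_\zeta,\label{f2}\\
A_0+\lambda_\zeta A_1^+/\gamma(z_1)\ \text{ has no pole along } z_1=\zeta.\label{res}
\end{gather}
The first is quasi-periodicity. For the second, the $k$-th factor of $\gamma(z)$ is $(-\alpha_kz/\zeta^2)^e$ times $\theta(\alpha_k/z)/\theta(\alpha_kz/\zeta^2)$. As $z\to\zeta$ this quotient tends to $-1$ if $\alpha_k\equiv\zeta$, and to $1$ otherwise. The third follows from $\theta(qz^2)/\theta(\zeta/z)\to-2(-1)^e$.

\begin{pr}\label{P3}
Each $W(\alpha;t,b)$ is a gauge transform of an RvD Hamiltonian. Every RvD Hamiltonian arises in this way with $m=1$.
\end{pr}

\begin{proof}
Let $\Gamma$ be the elliptic gamma function, so that $\Gamma(qz)=\theta(z)\Gamma(z)$. Conjugation by $\prod_{i,k}\Gamma(q\alpha_kz_i)\Gamma(q\alpha_k/z_i)$ removes $\gamma$ from \eqref{Ai}. If $m$ is even, the two constants $\lambda_\zeta$ with $e=1$ are equal, and by \eqref{gam} their square is $\kappa^2$. The result is then an RvD Hamiltonian.

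By \eqref{f1}, $W(\alpha;t,b)$ is unchanged if we append $\alpha_{m+1}=p/b_8$ and replace $b_8$ by $pq/b_8$. This settles the case of odd $m$. It also shows that the Hamiltonian with parameters $t,a_1,\dots,a_8,\kappa$ comes from $m=1$, $\alpha_1=p\kappa/a_8$ and $b=(a_1,\dots,a_7,pq/a_8)$.
\end{proof}

The inversion of one parameter is the elliptic form of the step used in \cite{TVZ2} to pass from one series of poles to two.

\subsection{The raising property}
Let $D$ be an effective divisor on the $x$-sphere. In a coordinate where its points are finite, let $\omega_D$ be the monic polynomial with zeros $D$. Let $V(D)$ be the space of functions
\[
P\bigl(x(z_1),\dots,x(z_N)\bigr)\Big/\prod_{i=1}^N\omega_D\bigl(x(z_i)\bigr),
\]
where $P$ is a symmetric polynomial of degree at most $\deg D$ in each variable. It does not depend on the coordinate. A \emph{chain} is a sequence $D_0\le D_1\le\cdots$ with $\deg D_n\to\infty$. We say that $W$ \emph{raises} the chain if $WV(D_n)\subset V(D_{n+1})$ for all $n$. Let $\cH_N(\alpha)$ be the space of operators \eqref{WN} that raise the chain with $m$ series of poles
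\begin{equation}\label{chain}
D_n=\sum_{k=1}^m\sum_{j=1}^n\bigl[x(\alpha_kq^j)\bigr].
\end{equation}

\begin{thm}\label{T3}
Let $N\ge1$.

\textup{(i)} For every $m\geq1$ and every $\alpha$, the space $\cH_N(\alpha)$ has dimension $2N^2+6N+1$. It is spanned by the identity and the operators $W(\alpha;t,b)$.

\textup{(ii)} Fix $t\not\equiv1,q$. The members of $\cH_N(\alpha)$ for which $A_1^+$ vanishes on $z_2=tz_1$ are exactly the operators $c_0+c_1W(\alpha;t,b)$. For $N=1$ all members have this form.

\textup{(iii)} If an operator \eqref{WN} with $A_1^+\neq0$ raises some chain with $\deg D_n=o(n^2)$, it belongs to $\cH_N(\alpha)$ for some $m$ and $\alpha$. Already for $N=1$, this fails with $O(n^2)$ in place of $o(n^2)$.
\end{thm}

\begin{proof}
\emph{Step 1: $W(\alpha;t,b)\in\cH_N(\alpha)$.} Put $\Pi_n(z)=\prod_k\prod_{j=1}^n\theta(\alpha_kq^jz^\pm)$. The elements of $V(D_n)$ are the functions $f=h/\prod_i\Pi_n(z_i)$, where $h$ is holomorphic, invariant under permutations and inversions of the $z_i$, and multiplied by $(pz_i^2)^{-mn}$ under $z_i\mapsto pz_i$. The function $Wf$ is elliptic and invariant. So we must show that $\tilde h=Wf\cdot\prod_i\Pi_{n+1}(z_i)$ is holomorphic. We have
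\[
\gamma(z)\,\frac{\Pi_{n+1}(z)}{\Pi_n(qz)}=\prod_k\theta(\alpha_kq^n/z)\,\theta(\alpha_kq^{n+1}/z).
\]
Hence $\tilde h$ has at most simple poles, along $z_i^2\equiv1$, $z_i\equiv z_j^{\pm1}$ and $z_i^{\pm1}\equiv\zeta$. Hypersurfaces of the first two kinds are fixed by reflections of $E^N$. Both factors of $\tilde h$ have even order along them, so there is no pole.

Along $z_1=\zeta$ only the terms $A_1^+T_1$ and $A_0$ are singular. By \eqref{res}, their residues cancel if
\[
h(q\zeta,z_2,\dots)\prod_k\theta(\alpha_kq^n/\zeta)=\lambda_\zeta\,h(\zeta,z_2,\dots)\prod_k\theta(\alpha_kq^{n+1}\zeta).
\]
This follows from \eqref{f1} and $h(q\zeta,\dots)=h(p^e/\zeta,\dots)=q^{-mne}h(\zeta,\dots)$. Symmetry takes care of the remaining poles.

\emph{Step 2: the poles of a raising operator.} Let $W=\sum_\nu A_\nu T_\nu$ raise a chain, where $T_\nu$ runs over the $2N+1$ shifts in \eqref{WN}. We only use indices $n$ with $\deg D_n\ge2N$. Let $l$ be a generic linear combination of the elementary symmetric functions of the $x(z_i)$. Put
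\[
l_\nu=T_\nu l,\qquad \Omega_n=\prod_i\omega_{D_n}(x(z_i)),\qquad B_\nu=A_\nu\,\Omega_{n+1}/T_\nu\Omega_n .
\]
For $0\le k\le2N$ we have $l^k/\Omega_n\in V(D_n)$, so $\sum_\nu B_\nu l_\nu^k$ is a symmetric polynomial in the $x(z_i)$. This Vandermonde system determines $W$. Consequently the coefficients are elliptic, and $W$ commutes with permutations and inversions.

Let $H\subset E^N$ be an irreducible hypersurface. Choose the coordinate $x$ so that none of $x(z_i)$, $x(q^{\pm1}z_i)$ has a pole along $H$. Solving the system shows that
\begin{equation}\label{van}
B_\nu\prod_{\nu'\ne\nu}(l_\nu-l_{\nu'})\ \text{ has no pole along }H .
\end{equation}
As $l$ is generic, $l_\nu-l_{\nu'}$ vanishes on $H$ only if the two shifts give the same unordered $N$-tuple of values of $x$ there. This happens in three cases:
\begin{itemize}
\item for $T_i$ and $T_i^{-1}$, on $z_i^2\equiv1$;
\item for $T_i^\epsilon$ and the identity, on $z_i^\epsilon\equiv\zeta$;
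\item for $T_i^\epsilon$ and $T_j^{\epsilon'}$ with $i\neq j$, on $z_i^\epsilon\equiv z_j^{\epsilon'}$.
\end{itemize}
These zeros are simple, as one sees already for $l=\sum_ix(z_i)$. Therefore, apart from hypersurfaces $z_i=\mathrm{const}$, the function $A_0$ has no poles, and $A_1^+$ has at most simple poles along $z_1\equiv z_j^{\pm1}$.

Let $\mu_n(w)=\mu_n(1/w)$ be the multiplicity of $w\in E$ in the pullback of $D_n$ by $x$. Let $c(w)$ be the order of $\theta(z_1^2)\theta(qz_1^2)A_1^+$ along $z_1=w$. Then \eqref{van} gives
\begin{equation}\label{ineq}
c(w)\ge\mu_n(qw)-\mu_{n+1}(w).
\end{equation}
We claim that, in the situations of (i) and (iii), on any finite subset of $E$ one has $\mu_n=\mu_{n+1}$ for infinitely many $n$. For the chain \eqref{chain} this is clear, since each $\mu_n(w)$ is eventually constant. In (iii), the sum $C=\sum_w|c(w)|$ is finite, and iterating \eqref{ineq} gives $\mu_{n+k}(q^{-k}w)\ge\mu_n(w)-C$. Summing over $1\le k\le n$, we get
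\[
2\deg D_{2n}\ge n\,(\mu_n(w)-C).
\]
So the nondecreasing integer sequences $\mu_n(w)$ are $o(n)$, and the claim follows.

Apply \eqref{van} and \eqref{ineq} with such values of $n$. We find that $A_1^+$ has no pole along $z_j=w$ for $j\ne1$, and that $A_0$ has none along $z_i=w$ unless $w^{\pm1}\equiv\zeta$. We also find
\begin{equation}\label{cc}
c(w)+c(1/(qw))\ge0,
\end{equation}
and in particular $c(\zeta)\ge0$. Along $z_1=\zeta$ the sum $\sum_\nu B_\nu$ is regular, and so are all its terms except those of $T_1$ and the identity. Since $x(qz)=x(\zeta^2/z)$, the quotient $\Omega_n/T_1\Omega_n$ equals $(-1)^{\mu_n(\zeta)}$ there. Hence
\begin{equation}\label{sign}
A_0+(-1)^{\mu_n(\zeta)}A_1^+\ \text{ has no pole along }z_1=\zeta .
\end{equation}

\emph{Step 3: the factor $\gamma$.} We show that $W$ satisfies \eqref{res} and
\begin{equation}\label{cg}
c(w)\ge\ord_w\gamma\qquad(w\in E).
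\end{equation}
For the chain \eqref{chain}, the limit $\mu$ of the $\mu_n$ satisfies $\mu(qw)-\mu(w)=\ord_w\gamma$, and $\mu(\zeta)$ has the parity of $\#\{k:\alpha_k\equiv\zeta\}$. So both properties follow from \eqref{ineq}, \eqref{sign} and \eqref{f2}.

In (iii) we construct $\alpha$. For each $w$ with $c(w)<0$, include $-c(w)$ entries equal to $1/(qw)$. Each gives $\gamma$ a pole at $w$ and a zero at $1/(qw)$, so \eqref{cg} follows from \eqref{cc}. An entry equal to $\zeta$ adds no zero or pole to $\gamma$. By \eqref{f2} it reverses the sign $\lambda_\zeta/\gamma(\zeta)$ and leaves the other three signs unchanged. Adding such entries where needed turns \eqref{sign} into \eqref{res}. If the list is still empty, include one $\zeta$ twice.

\emph{Step 4: the space of solutions.} By Steps 2 and 3, the function
\[
Q=\frac{A_1^+}{\gamma(z_1)}\,\theta(z_1^2)\,\theta(qz_1^2)\prod_{j>1}\theta(z_1z_j^\pm)
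\]
is holomorphic. It lies in $\Theta\otimes S$. Here $\Theta$ is a fixed space of theta functions of order $2N+6$ in $z_1$. The space $S$ consists of the holomorphic functions of $z_2,\dots,z_N$ that are invariant under permutations and inversions and have multipliers $(pz_j^2)^{-1}$; its dimension is $N$. The function $Q$ determines all the $A_i^\pm$. By \eqref{res} it determines the elliptic function $A_0$ up to a constant. For $W(\alpha;t,b)$ we have
\begin{equation}\label{Qt}
Q=\prod_{s=1}^8\theta(b_sz_1)\prod_{j>1}\theta(tz_1z_j^\pm).
\end{equation}

If $A_1^+$ vanishes on $z_2=tz_1$, then by symmetry $Q$ is divisible by the second product in \eqref{Qt}. The quotient is elliptic and holomorphic in $z_2,\dots,z_N$. It is therefore a theta function of order $8$ in $z_1$ alone. For $N=1$ this holds with no assumption. This proves (ii).

To obtain (i) and the first claim of (iii), it remains to show that the functions \eqref{Qt} span $\Theta\otimes S$ for $N\ge2$. Choose a basis $s_1,\dots,s_N$ of $S$ and expand
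\[
\prod_{j>1}\theta(wz_j^\pm)=\sum_{k=1}^Nf_k(w)\,s_k .
\]
The $f_k$ lie in a space $\Theta'$ of theta functions of order $2N-2$. They are linearly independent, because up to factors in single variables the left side is $\prod_{j>1}(x(w)-x(z_j))$.

Let $\mathcal M\subset\operatorname{Hom}(\Theta',\Theta)$ be the span of the maps $f\mapsto Q_8(z)f(tz)$. Here $Q_8$ is a theta function of order $8$ with the required multiplier, and neither $t$ nor $t/q$ is a torsion point of $E$. A space of theta functions of order $d$ carries the Heisenberg operators
\[
f(z)\mapsto f(\exp(2\pi i/d)z),\qquad f(z)\mapsto zf(p^{1/d}z).
\]
The first has $d$ distinct eigenvalues, and the second permutes its eigenlines cyclically. So they generate the full matrix algebra. Composing a map $f\mapsto Q_8(z)f(tz)$ with such an operator on either side gives a map of the same form. As $\mathcal M\ne0$, we conclude that $\mathcal M=\operatorname{Hom}(\Theta',\Theta)$. The $f_k$ can thus be sent to arbitrary elements of $\Theta$, which is the spanning property. The dimension of $\cH_N(\alpha)$ is $N(2N+6)+1$.

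\emph{Step 5: sharpness.} Let $W=A(z)T+A(1/z)T^{-1}+A_0(z)$, where $A\neq0$ and $A_0(z)=A_0(1/z)$ are any elliptic functions. Let $\Sigma=\Sigma^{-1}$ be a finite nonempty subset of $E$ containing their poles, and let $C\geq1$ be an integer bounding the orders. Define $\mu_n=2Cn$ on $\bigcup_{|k|\le n}q^k\Sigma$ and $\mu_n=0$ elsewhere. These are the multiplicities of a chain with $\deg D_n=O(n^2)$, and $W$ raises it. If $A_0$ has a double pole, $W$ lies in no $\cH_1(\alpha)$.
\end{proof}

For $N\ge2$ the vanishing condition in (ii) cannot be dropped. The raising property is linear, so it also holds for sums of Hamiltonians with different couplings $t$. Part (i) says that there are no other solutions.

\begin{cor}\label{C1}
Up to a gauge transformation, every rational Heun operator is of the form $c_0+c_1\mathcal D$, with $\mathcal D$ an RvD Hamiltonian for $N=1$, or is a limit of gauge transforms of such operators. Every such $\mathcal D$ occurs.
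\end{cor}

\begin{proof}
In type 1 we may assume $|q|<1$, since $q$ matters only modulo $p^\Z$. The trajectories are $\xi_n=x(\alpha q^n)$, and $\cH(F,\xi)=\cH_1(\alpha)$. The assertions follow from Theorems~\ref{T1} and~\ref{T3} and Proposition~\ref{P3}.

The curves of type 1 are dense among symmetric biquadratics. Indeed, a curve not of this type is singular or has $\tau^k=1$ for some $k\ge1$, and these are countably many proper algebraic conditions. Given $W\in\cH(F,\xi)$, approximate $F$ by curves of type 1 and $(\xi_1,\xi_2)$ by points on them, keeping $\rho_0,\rho_1,\rho_2$ fixed. By \eqref{lag}, the coefficients converge to those of $W$ for generic $x$.
\end{proof}

\section{Classical operators and a bilinear formula}\label{S7}

Following \cite{TVZ}, call $W\in\cH(F,\xi)$ \emph{classical} if the poles of the functions in $WV_n$ are among $\xi_2,\dots,\xi_{n+1}$. This means that every $\rho_n$ vanishes at $\xi_1$. By \eqref{rec} it suffices that $\rho_0,\rho_1,\rho_2$ do. On every admissible curve the classical operators thus form a space of dimension $6$.

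Take $N=m=1$ and $\alpha^2\notin p^\Z q^\Z$. For each theta function $Q$ of order $6$ that makes $B$ below elliptic, put
\[
Y_Q=B(z)(T-1)+B(1/z)(T^{-1}-1)+B\bigl(1/(q\alpha)\bigr),\qquad
B(z)=\frac{\theta(\alpha/z)\,\theta(q\alpha/z)\,Q(z)}{\theta(z^2)\,\theta(qz^2)} .
\]
Both $B$ and the diagonal coefficient of $Y_Q$ vanish at $z=q\alpha$. By Theorem~\ref{T3} some $W\in\cH_1(\alpha)$ has $A_1^+=B$. The difference $W-Y_Q$ is multiplication by the function $(W-Y_Q)1\in V_1$. This function is regular at $z=q\alpha$, hence constant. So $Y_Q\in\cH_1(\alpha)$, and $Y_Qf$ has no pole at $z=q\alpha$ for $f\in V_n$. By dimension, the $Y_Q$ are all the classical operators.

The equation $Y_Qf=0$ is Spiridonov's elliptic hypergeometric equation \cite{Spi}. Fixing four zeros of $Q$ gives a pencil $Y_1-\lambda Y_2$. This is the known generalized eigenvalue problem of the elliptic biorthogonal rational functions \cite{SZ0,Spi}, which generalize the Wilson functions met in \cite{TVZ}. The next statement is an analogue of the bilinear formula for polynomial Heun operators \cite{BTVZ}.

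\begin{pr}
Let $b_5b_6b_7b_8\not\equiv1$. Let $Y_1,Y_2$ span the operators $Y_Q$ with $Q$ divisible by $\prod_{s=1}^4\theta(b_sz)$, and let $Z=1/(x-\xi_1)$. Then there are constants $\tau_i$ such that
\[
W(\alpha;t,b)=\tau_0+(\tau_1+\tau_2Z)\,Y_1+(\tau_3+\tau_4Z)\,Y_2 .
\]
\end{pr}

\begin{proof}
Write $Q_i=h_i\prod_{s\le4}\theta(b_sz)$. Then $h_1,h_2$ are independent theta functions of order $2$ with the same multiplier, so they have no common zero. Write $f_1,f_2\in V_1$ as $f_i=k_i(z)/\theta(q\alpha z^\pm)$. The operators $W$ and $f_1Y_1+f_2Y_2$ have the same coefficients of $T^{\pm1}$ if
\[
k_1h_1+k_2h_2=\prod_{s=5}^8\theta(b_sz).
\]
The left side defines a linear map between spaces of dimension $4$. For a nonzero element of its kernel, $k_1$ and $h_2$ would have the same zeros. These have product $\equiv1$, which would give $b_5b_6b_7b_8\equiv1$. So the equation has a solution. Then $W-f_1Y_1-f_2Y_2$ is multiplication by an element of $V_1$, as one sees by applying it to $1$. This element is regular at $z=q\alpha$, because the diagonal coefficients of the $Y_i$ vanish there. It is therefore constant.
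\end{proof}

\section{Concluding remarks}\label{S8}

In one variable, the raising property determines the grid and, up to gauge, the poles, and it leads to the elliptic RvD Hamiltonian and its limits. In several variables we have assumed the grid to be elliptic. The six degenerate grids and the higher commuting Hamiltonians have not been treated there.

We have also classified operators rather than eigenfunctions. It remains to decide whether rational functions that satisfy generalized eigenvalue problems of second order in both the degree and the variable must come from a pencil of classical Heun operators.

\end{document}
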